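\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newenvironment{defn}{\begin{definition}\rm}{\end{definition}}
\newtheorem{rem}[thm]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\so}{\mathfrak{o}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}

\title{Newtonian $H$-fields that are not $\omega$-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elementary theory of the differential field of transseries is axiomatised by three conditions on an $H$-field with small derivation: it is Liouville closed, newtonian and $\omega$-free. We show that the third condition does not follow from the other two. More generally, we prove that an ungrounded $H$-field with divisible value group has an immediate newtonian extension if and only if it is $\lambda$-free. Such extensions were previously obtained for $\omega$-free fields. The proof treats a derivation of Hardy type one comparability class at a time, and the example starts from a field of generalised series.
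\end{abstract}

\section{Introduction}

M. Aschenbrenner, L. van den Dries and J. van der Hoeven proved \cite[Chapter 16]{ADH} that an $H$-field with small derivation is elementarily equivalent to the field $\mathbb{T}$ of transseries if and only if it is \textsl{Liouville closed}, \textsl{newtonian} and \textsl{$\omega$-free} (these terms are recalled in Section \ref{s:defs}). The first two conditions say that certain equations have solutions. Newtonianity, a differential form of Hensel's lemma, concerns equations of all orders. The third condition says that no element of the field behaves like the series
\[
\frac1{x^2}+\frac1{(x\log x)^2}+\frac1{(x\log x\log\log x)^2}+\cdots .
\]

This paper answers the following question: \emph{does $\omega$-freeness follow from the other axioms?} Newtonianity does imply the weaker property of \textsl{$\lambda$-freeness}, which excludes in the same way the series $\frac1x+\frac1{x\log x}+\cdots$ \cite[14.2.3]{ADH}. The existence theorems for newtonian fields in \cite[14.0.1, 15.0.1]{ADH} only produce $\omega$-free fields, and N. Pynn-Coates's extension of the theory to arbitrary value groups \cite{PC} assumes $\omega$-freeness. To our knowledge, no newtonian $H$-field that fails to be $\omega$-free was known, whether Liouville closed or not. The closest result is the example in \cite{gaps} of a Liouville closed $H$-field that is not $\omega$-free (see also \cite[Section 13.9]{ADH}). It deals with linear equations of order one, as does A. Gehret's study of the preservation of $\lambda$-freeness \cite{Gehret}.

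We show that the answer is negative. In Theorem \ref{t:newton} we prove that an ungrounded $H$-field with divisible value group has an immediate newtonian extension exactly when it is $\lambda$-free. In Section \ref{s:ex} we apply this inside a field of generalised series. In the last section we add exponential integrals, and obtain a Liouville closed newtonian $H$-field with small derivation and constant field $\R$ that is not $\omega$-free (Corollary \ref{c:main}). There is also a Hardy field of this kind.

\medskip\noindent
Our approach has a parallel in the work of S. Kuhlmann and M. Matusinski on generalised series fields \cite{KM}. They show that a series derivation is of Hardy type precisely when the logarithmic derivatives of the fundamental monomials increase with the monomials, and the quotient of two of them lies in a lower comparability class than the larger monomial \cite[Theorem 4.3]{KM}. They then integrate by combining asymptotic integration with spherical completeness. The only obstruction lies at the greatest lower bound of these logarithmic derivatives \cite[Corollary 6.4]{KM}.

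We treat linear equations of any order. Full spherical completeness is not available, since it destroys $\lambda$-freeness. However, the condition on quotients lets us use the series below a given comparability class as coefficients, and completing above that class is harmless. What remains is again an obstruction at the lower bound of the logarithmic derivatives. In Section \ref{s:lin} we remove it by adjoining a solution of an irreducible inhomogeneous equation. An argument with semisimple differential modules shows that this preserves $\lambda$-freeness.

Several ingredients are borrowed. The abstract form of the condition on quotients goes back to M. Rosenlicht \cite{Ros}. The coarsenings that we use are the flattenings of \cite[Section 9.4]{ADH}, and their link with newtonianity is the subject of \cite[Section 14.1]{ADH}. Lemma \ref{l:alg} is a variant of the known description of the Galois group of an inhomogeneous equation with completely reducible left-hand side; see \cite{BS}.

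\section{Preliminary definitions}\label{s:defs}

For valuation theory we refer to \cite{EP}. We shall use that in a spherically complete valued field, a chain of cosets of submodules over the valuation ring has a common point. Indeed, between two distinct members of such a chain there is a closed ball.

\begin{defn}
Let $K$ be an ordered field with a derivation $\partial\colon a\mapsto a'$ and constant field $C$. Let $\cO$ be the convex hull of $C$ and $\so$ its maximal ideal. Then $K$ is an \textbf{$H$-field} if $\cO=C+\so$ and $a'>0$ for all $a>C$. We denote by $v\colon K^\times\to\Gamma$ the valuation of $\cO$. We write $a\preccurlyeq b$, $a\prec b$, $a\asymp b$, $a\sim b$ for $va\ge vb$, $va>vb$, $va=vb$, $a-b\prec a$, and we put $a^\dagger:=a'/a$.

The derivation is \textbf{small} if $\partial\so\subseteq\so$. The field $K$ is \textbf{Liouville closed} if it is real closed and each of its elements is both a derivative and a logarithmic derivative. An \textbf{extension} of an $H$-field means an $H$-field extension. It is \textbf{immediate} if it has the same value group and constant field. A differential field $F$ is \textbf{linearly surjective} if every nonzero operator in $F[\partial]$ maps $F$ onto $F$.
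\end{defn}

Put $\Theta:=\{g^\dagger\mid g\succ1\}$ and $\Psi:=v(\Theta)$. Every $H$-field has the following properties \cite[Sections 9.1, 10.5]{ADH}:
\begin{description}
\item[(P1)] if $0<|va|\le|vb|$, then $a^\dagger\preccurlyeq b^\dagger$;
\item[(P2)] if $a\preccurlyeq1$, then $a'\prec\theta$ for all $\theta\in\Theta$.
\end{description}
The field is \textbf{grounded} if $\Psi$ has a largest element, and \textbf{ungrounded} if $\Psi$ is nonempty and has none. \emph{Unless stated otherwise, $H$-fields are ungrounded, and $\theta,\eta$ range over $\Theta$.} A statement about $\theta$ holds \textbf{eventually} if it holds whenever $v\theta$ is large enough in $\Psi$. It holds \textbf{cofinally} if its negation does not hold eventually.

The next lemma is the abstract form of the condition on quotients, (H3$'$) in \cite{KM}.

\begin{lem}\label{l:H3}
If $\eta\preccurlyeq\theta$, then $(\eta/\theta)^\dagger=\eta^\dagger-\theta^\dagger\prec\theta$.
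\end{lem}
\begin{proof}
By (P2) we have $(\eta/\theta)'\prec\eta$. Divide by $\eta/\theta$.
\end{proof}

\begin{defn}
By (P1) and (P2), $\Delta_\theta:=\{va\mid a^\dagger\prec\theta\}$ is a convex subgroup of $\Gamma$. Let $v_\theta\colon K^\times\to\Gamma/\Delta_\theta$ be the coarsened valuation, $\cO_\theta$ its valuation ring and $\so_\theta$ its maximal ideal. The units of $\cO_\theta$ are the $a\neq0$ with $a^\dagger\prec\theta$. The \textbf{residue field at $\theta$} is $K_\theta:=\cO_\theta/\so_\theta$, and a bar denotes the residue map. The valuation $v$ induces a valuation on $K_\theta$ with value group $\Delta_\theta$. For a subfield $E$ of $K$, we write $E_\theta$ for the image of $E\cap\cO_\theta$. Finally, we put $\delta_\theta:=\theta^{-1}\partial$.
\end{defn}

For generalised series and $\theta=g^\dagger$, the field $K_\theta$ consists of the series in the fundamental monomials whose comparability class is lower than that of $g$.

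\begin{lem}\label{l:levels}
\begin{enumerate}
\item The derivation $\delta_\theta$ preserves $\cO_\theta$ and $\so_\theta$, and induces a nonzero derivation on $K_\theta$.
\item If $\eta\preccurlyeq\theta$, then $\eta/\theta$ is a unit of $\cO_\theta$, $\cO_\eta\subseteq\cO_\theta$ and $\cO_\eta[\delta_\eta]\subseteq\cO_\theta[\delta_\theta]$. For $k\ge1$, the elements of $\theta^k\so_\theta$ are $\prec\eta^k$ for every $\eta\in\Theta$.
\item Every $\alpha>0$ in $\Gamma$ satisfies $\alpha>\Delta_\theta$ eventually.
\end{enumerate}
\end{lem}
\begin{proof}
Part 2 follows from Lemma \ref{l:H3}. For part 3, write $\alpha=va$ and take $\theta\preccurlyeq a^\dagger$. For part 1, let $u$ be a unit of $\cO_\theta$, so that $\delta_\theta u\prec u$. If $a\in\so_\theta$, then $a/u\prec1$, and (P2) gives
\[
(\delta_\theta a)/u=\delta_\theta(a/u)+(a/u)(\delta_\theta u)/u\prec1 .
\]
As $u$ is arbitrary, $\delta_\theta a\in\so_\theta$. If $h\succ1$ and $h^\dagger\prec\theta$, then $h$ and $\delta_\theta h=h\cdot h^\dagger/\theta$ are units of $\cO_\theta$. So the induced derivation is nonzero.
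\end{proof}

Put $\omega(z):=-2z'-z^2$ and $\omega_\theta(u):=-2\delta_\theta u-u^2$. A direct computation gives
\begin{equation}\label{e:cocycle}
\omega(-\theta^\dagger+\theta u)=\omega(-\theta^\dagger)+\theta^2\omega_\theta(u).
\end{equation}

\begin{defn}
We call $s\in K$ a \textbf{$\lambda$-element} if $s+\theta^\dagger\prec\theta$ for all $\theta$. We call $w\in K$ an \textbf{$\omega$-element} if $w-\omega(-\theta^\dagger)\prec\theta^2$ for all $\theta$. The field $K$ is \textbf{$\lambda$-free} if it has no $\lambda$-element, and \textbf{$\omega$-free} if it has no $\omega$-element.
\end{defn}

These are the first-order forms of the definitions in \cite[Sections 11.6, 11.7]{ADH}.

\begin{lem}\label{l:elements}
\begin{enumerate}
\item $s$ is a $\lambda$-element if and only if $\omega(s)$ is an $\omega$-element.
\item In both definitions it suffices that the inequality holds cofinally. So both notions are unchanged in an extension $L$ of $K$ such that $\Psi_K$ is cofinal in $\Psi_L$.
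\item If $s+\theta^\dagger\in\theta\cO_\theta$ cofinally, then $s$ is a $\lambda$-element.
\end{enumerate}
\end{lem}
\begin{proof}
We claim that $u\prec1$ if and only if $\omega_\theta(u)\prec1$. For $u\preccurlyeq1$ this is clear, as $\delta_\theta u\prec1$. If $u\succ1$, then $\delta_\theta(1/u)\prec1$, so $\delta_\theta u\prec u^2$ and $\omega_\theta(u)\succ1$. Part 1 follows from the claim and (\ref{e:cocycle}).

For $\eta\preccurlyeq\theta$, Lemma \ref{l:H3} and the claim give $\eta^\dagger-\theta^\dagger\prec\theta$ and $\omega(-\eta^\dagger)-\omega(-\theta^\dagger)\prec\theta^2$. So each inequality passes from $\eta$ to $\theta$, which is part 2.

For part 3, fix $\theta$ and $\eta_0\prec\theta$. Choose $\eta\preccurlyeq\eta_0$ with $v(\eta_0/\theta)>\Delta_\eta$ and $s+\eta^\dagger\in\eta\cO_\eta$. Then $s+\eta^\dagger\prec\theta$, and so $s+\theta^\dagger\prec\theta$.
\end{proof}

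\begin{lem}\label{l:margin}
Let $K$ be $\lambda$-free with $\Gamma$ divisible, and let $\alpha\in\Gamma$, $k\in\mathbb{Z}$. If $\alpha+k\,v\theta>0$ eventually, then $\alpha+k\,v\theta>\Delta_\theta$ eventually.
\end{lem}
\begin{proof}
For $k\ge0$ the left side is nondecreasing in $v\theta$, and Lemma \ref{l:levels}(3) applies. For $k<0$, take $a$ with $va=\alpha/|k|$. If $va-v\theta\in\Delta_\theta$, then $-a^\dagger+\theta^\dagger\prec\theta$. This cannot happen cofinally, since $-a^\dagger$ is not a $\lambda$-element. Hence $va-v\theta>\Delta_\theta$ eventually.
\end{proof}

Given an $\omega$-element $w$, we put $w_\theta:=(w-\omega(-\theta^\dagger))/\theta^2\prec1$ and consider the Riccati equation over the residue field at $\theta$:
\[
\omega_\theta(U)=\overline{w_\theta}. \tag{R$_\theta$}
\]
It turns the existence of a $\lambda$-element into an algebraic question.

\begin{lem}\label{l:riccati}
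Let $K$ be $\lambda$-free with $\Gamma$ divisible, let $L$ be an immediate extension of $K$, and let $w\in L$ be an $\omega$-element.
\begin{enumerate}
\item If $s\in L$ is a $\lambda$-element, then the residue of $(s+\theta^\dagger)/\theta$ solves $(\mathrm{R}_\theta)$ eventually.
\item If $(\mathrm{R}_\theta)$ has a solution in $L_\theta$ for some $\theta$, then $L$ has a $\lambda$-element.
\end{enumerate}
\end{lem}
\begin{proof}
1. Both $\omega(s)$ and $w$ are $\omega$-elements, so $\omega(s)-w\prec\theta^2$ for all $\theta$. By Lemma \ref{l:margin}, $\omega(s)-w\in\theta^2\so_\theta$ eventually. Now use (\ref{e:cocycle}).

2. Lift the solution to $u\in L$ and put $s:=-\theta^\dagger+\theta u$. By (\ref{e:cocycle}), $\omega(s)-w\in\theta^2\so_\theta$. By Lemma \ref{l:levels}(2), $\omega(s)$ is an $\omega$-element. So $s$ is a $\lambda$-element.
\end{proof}

\begin{defn}
For a differential polynomial $P\in K\{Y\}$, let $P_d$ be its homogeneous part of degree $d$, and let $P^\theta$ be $P$ rewritten in terms of $\delta_\theta$. Let $v(P^\theta)$ be the least valuation of a coefficient of $P^\theta$. We say that $P$ is \textbf{quasilinear} if $P_1\ne0$ and, eventually,
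\[
v(P_1^\theta)\le v(P_0)\qquad\text{and}\qquad v(P_1^\theta)<v(P_d^\theta)\ \text{ for all }d\ge2 .
\]
The field $K$ is \textbf{newtonian} if every quasilinear $P\in K\{Y\}$ has a zero in $\cO$.
\end{defn}

We collect the results that we quote. In (F1)--(F3), $F$ is a valued field of residue characteristic $0$, with a derivation $\delta$ that preserves the valuation ring and its maximal ideal and induces a nonzero derivation on the residue field $k$. By Lemma \ref{l:levels}, they apply to $(K,v_\theta,\delta_\theta)$.
\begin{description}
\item[(F1)] For each differential field extension $k_1$ of $k$, there is a spherically complete valued differential field extension of $F$ of the same kind, with the same value group and with differential residue field $k_1$ \cite[6.3.3, 6.9.5]{ADH}.
\item[(F2)] For $0\ne B\in F[\delta]$ and $r\in F^\times$, there is $m\in F^\times$ such that the coefficients of the operator $r^{-1}Bm$ lie in the valuation ring and one of them is a unit \cite[6.0.1]{ADH}.
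\item[(F3)] Suppose that $F$ is spherically complete and $k$ is linearly surjective. Let $P$ be a differential polynomial over the valuation ring such that $P_0$ is in the maximal ideal and $P_1$ has a unit coefficient. Then $P$ has a zero in the maximal ideal \cite[7.0.2]{ADH}.
\item[(F4)] Every $H$-field has a spherically complete immediate extension \cite{max}.
\item[(F5)] For $0\neq P\in K\{Y\}$, there are $\alpha\in\Gamma$ and $j\in\mathbb{N}$ (the Newton weight of $P$) with $v(P^\theta)=\alpha+j\,v\theta$ eventually. If $P$ is a linear combination of $Y',Y'',\dots$, then $j\ge1$ \cite[Section 11.1]{ADH}.
\item[(F6)] An ungrounded union of grounded $H$-subfields is $\omega$-free. Differentially algebraic extensions of $\omega$-free $H$-fields are $\omega$-free. A $\lambda$-free $H$-field with no proper immediate differentially algebraic extension is $\omega$-free and newtonian. Newtonian $H$-fields are $\lambda$-free. See \cite[11.7.15, 13.6.1, 14.0.1, 14.2.3]{ADH}, in this order.
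\item[(F7)] Let $K$ be real closed and $s\in K$, $s<0$. Suppose that no $a\in K^\times$ satisfies $v(s-a^\dagger)>\Psi$. Then $K$ has an extension $K(f)$ with $f$ transcendental over $K$, $f^\dagger=s$, and $\Psi$ cofinal in $\Psi_{K(f)}$ \cite[10.5.20]{ADH}. The real closure of an $H$-field is an $H$-field with the same set $\Psi$ \cite[Section 10.5]{ADH}.
\end{description}

\section{Solving linear equations in the residue fields}\label{s:lin}

\begin{defn}
An $H$-field is \textbf{$\lambda$-maximal} if it is $\lambda$-free and none of its proper immediate extensions is $\lambda$-free.
\end{defn}

Immediate extensions have bounded cardinality, and the union of a chain of $\lambda$-free immediate extensions is $\lambda$-free. By Zorn's lemma, every $\lambda$-free $H$-field has a $\lambda$-maximal immediate extension.

\begin{thm}\label{t:lin}
Let $N$ be a $\lambda$-maximal $H$-field with divisible value group that contains an $\omega$-element. Then for every $\theta$, the valued field $(N,v_\theta)$ is spherically complete and the differential field $N_\theta$ is linearly surjective.
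\end{thm}

We need four lemmas. The first builds immediate extensions from their residue fields.

\begin{lem}\label{l:ext}
Let $\widehat K$ be an immediate extension of $K$, and let $E$ be a field with $K\subseteq E\subseteq\widehat K$. Fix $\theta$, and suppose that $E_\theta$ is closed under the derivation of $\widehat K_\theta$. Then $K$ has an immediate extension $L$ such that $(L,v_\theta)$ is spherically complete and $L_\theta\cong E_\theta$ over $K_\theta$. If $L$ has a $\lambda$-element, then $E$ contains a $\lambda$-element of $\widehat K$.
\end{lem}
\begin{proof}
Apply (F1) to $(K,v_\theta,\delta_\theta)$ and $k_1=E_\theta$. Give the resulting field $L$ the derivation $\theta\delta_\theta$, and compose its valuation with the valuation of $E_\theta$. As a valued field, $L$ is then an immediate extension of $K$.

For $\eta\preccurlyeq\theta$ in $\Theta_K$, the quotient $\eta/\theta$ is a unit of $\cO_\theta$. So, in $L$ as in $\widehat K$:
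\begin{quote}
$(*)$ for $a\in\cO_\theta$, the relation $a\prec\eta/\theta$ depends only on $\bar a$.
\end{quote}
Let $\varepsilon\prec1$ in $L$, and take $\tilde\varepsilon\in E$ with the same residue. Then $\tilde\varepsilon\prec1$, so $\delta_\theta\tilde\varepsilon\prec\eta/\theta$ by (P2) in $\widehat K$. By $(*)$ we get $\varepsilon'\prec\eta$, and this holds for all $\eta\in\Theta_K$.

Every $a\in L^\times$ has the form $b(1+\varepsilon)$ with $b\in K^\times$ and $\varepsilon\prec1$. Order $L$ by giving $a$ the sign of $b$. The valuation ring of $L$ is then the convex hull of $C$, and it is the sum of $C$ and the maximal ideal. If $a\not\asymp1$, then $a^\dagger\sim b^\dagger$ by the previous paragraph. It follows that the constant field of $L$ is $C$, and that $a'>0$ for $a>C$. So $L$ is an $H$-field.

Finally, let $s=-\theta^\dagger+\theta u$ be a $\lambda$-element of $L$. Then $u\prec1$, and
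\[
u+(\eta^\dagger-\theta^\dagger)/\theta\prec\eta/\theta\qquad\text{for all }\eta\preccurlyeq\theta\text{ in }\Theta_K.
\]
Take $\tilde u\in E$ with the same residue as $u$. By Lemma \ref{l:H3} and $(*)$, it satisfies the same relations. So $-\theta^\dagger+\theta\tilde u$ is a $\lambda$-element of $\widehat K$.
\end{proof}

Next we organise the approximate solutions of a linear equation.

\begin{defn}
Fix $0\ne B\in K[\partial]$ and $f\in K$. Let $a\in K$ with $r:=f-B(a)\neq0$. By (F2), choose $m\in K^\times$ such that $A:=r^{-1}Bm$ lies in $\cO_\theta[\delta_\theta]$ and its reduction $\bar A\in K_\theta[\delta_\theta]$ is nonzero. Note that
\begin{equation}\label{e:residual}
f-B(a+mz)=r\,\bigl(1-A(z)\bigr).
\end{equation}
The \textbf{$\theta$-ball} of $a$ is $\cB_\theta(a):=a+m\cO_\theta$. We say that $a$ is \textbf{$\theta$-obstructed} if the equation $\bar A(Z)=1$ has no solution in $K_\theta$.
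\end{defn}

The choice of $m$ does not matter, because
\begin{equation}\label{e:ball}
m\cO_\theta=\{u\in K\mid r^{-1}Bu\in\cO_\theta[\delta_\theta]\}.
\end{equation}
Indeed, the inclusion from left to right is clear. If $u$ belonged to the right side and $m/u\in\so_\theta$, then $A=(r^{-1}Bu)(m/u)$ would reduce to $0$.

\begin{lem}\label{l:balls}
Suppose that $\cB_\theta(a)$ contains no solution of $B(y)=f$.
\begin{enumerate}
\item If $b\in\cB_\theta(a)$ and $\eta\preccurlyeq\theta$, then $\cB_\eta(b)\subseteq\cB_\theta(a)$.
\item If $(K,v_\theta)$ is spherically complete, then $\cB_\theta(a)$ contains a $\theta$-obstructed element.
\end{enumerate}
\end{lem}
\begin{proof}
1. By (\ref{e:residual}), $f-B(b)\in r\cO_\theta$. Now use (\ref{e:ball}) and $\cO_\eta[\delta_\eta]\subseteq\cO_\theta[\delta_\theta]$.

2. A chain of $\theta$-balls inside $\cB_\theta(a)$ has a common point. By part 1, the $\theta$-ball of that point is contained in all of them. So there is a minimal $\theta$-ball inside $\cB_\theta(a)$, and we may assume that it is $\cB_\theta(a)$ itself. Suppose that $\bar A(\bar z)=1$, and put $b:=a+mz$. Then $f-B(b)\in r\so_\theta$, so $(f-B(b))^{-1}Bm\notin\cO_\theta[\delta_\theta]$. By (\ref{e:ball}), $b+m$ lies in $\cB_\theta(a)$ but not in $\cB_\theta(b)$. This contradicts minimality.
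\end{proof}

The third lemma plays the part of asymptotic integration.

\begin{lem}\label{l:drop}
Let $K$ be $\lambda$-free, let $B\in K[\partial]$ have order $n\ge1$, and let $r\in K^\times$. Then eventually there is no $m\in K^\times$ such that $r^{-1}Bm$ lies in $\cO_\theta[\delta_\theta]$ and has a reduction of order $n$.
\end{lem}
\begin{proof}
Write $r^{-1}B=b\,(\partial^n+c\,\partial^{n-1}+\cdots)$. We have
$\partial^n=\theta^n\delta_\theta^n+\binom n2\theta^{n-1}\theta^\dagger\delta_\theta^{n-1}+\cdots$, and therefore
\[
r^{-1}Bm=bm\theta^n\Bigl(\delta_\theta^n+\theta^{-1}\bigl(c+nm^\dagger+\tbinom n2\theta^\dagger\bigr)\delta_\theta^{n-1}+\cdots\Bigr).
\]
Suppose that $m$ is as in the statement. Then $bm\theta^n$ is a unit of $\cO_\theta$, that is, $b^\dagger+m^\dagger+n\theta^\dagger\prec\theta$. Moreover $c+nm^\dagger+\binom n2\theta^\dagger\in\theta\cO_\theta$. Eliminating $m^\dagger$, we obtain
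\[
s+\theta^\dagger\in\theta\cO_\theta,\qquad\text{where } s:=\frac{2(nb^\dagger-c)}{n(n+1)} .
\]
The element $s$ does not depend on $\theta$. By Lemma \ref{l:elements}(3), this cannot hold cofinally.
\end{proof}

The last lemma is purely algebraic. We use that tensor products of finite-dimensional semisimple differential modules are semisimple in characteristic $0$. Over an algebraically closed differential field this is Chevalley's theorem on representations \cite[p.~88]{Chev}, applied to the differential Galois group \cite[Section 2.4]{vdPS}. The general case follows, because a module is semisimple if and only if it is so over the algebraic closure: the socle descends, and projections can be averaged over a finite Galois group.

\begin{lem}\label{l:alg}
Let $F$ be a differential field of characteristic $0$, and let $B\in F[\partial]$ be irreducible of order $n\geq1$ with $1\notin B(F)$. Let $z$ be a solution of $B(z)=1$ in a differential field extension of $F$.
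\begin{enumerate}
\item The elements $z,z',\dots,z^{(n-1)}$ are algebraically independent over $F$.
\item If $w\in F$ and the equation $\omega(U)=w$ has a solution in $F(z,\dots,z^{(n-1)})$, then it has a solution in $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Extend the derivation to the polynomial ring $S:=F[Z_0,\dots,Z_{n-1}]$ by requiring $Z_i'=Z_{i+1}$ for $i<n-1$ and $B(Z_0)=1$. The polynomials of degree $\le d$ form a differential module $S_d$; put $S_{-1}:=0$. The module $V:=S_1/S_0\cong F[\partial]/F[\partial]B$ is simple. Hence each $S_d/S_{d-1}\cong\operatorname{Sym}^dV$ is semisimple. The map $S_1\to V$ does not split. Indeed, a section would send the class of $Z_0$ to some $Z_0-c$ with $c\in F$ and $B(Z_0-c)=0$, whence $B(c)=1$.

\emph{Claim: every finite-dimensional semisimple submodule $M$ of $S$ lies in $F$.} Let $W$ be the $F$-span of the partial derivations $\partial/\partial Z_i$. With the map $D\mapsto[\partial,D]$, it is a differential module dual to $V$. The evaluation map $W\otimes S\to S$ is a morphism of differential modules. Suppose that the largest degree of an element of $M$ is $d\ge1$. The image of $W^{\otimes(d-1)}\otimes M$ in $S$ is semisimple, and it lies in $S_1$ but not in $S_0$. It therefore maps onto $V$ and splits $S_1\to V$. This contradiction proves the claim.

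1. Let $I$ be the kernel of the differential homomorphism on $S$ given by $Z_i\mapsto z^{(i)}$. If $I\ne0$, take the least $d$ with $I\cap S_d\ne0$. This module embeds in $S_d/S_{d-1}$, so it is semisimple. By the claim it lies in $F$, which is absurd.

2. Suppose that there is no solution in $F$. Let $T$ be the differential module $F^2$ with
\[
\nabla(q,p):=\bigl(q'-\tfrac12p,\ p'+\tfrac12wq\bigr).
\]
The line spanned by $(0,1)$ is not a submodule, and the line spanned by $(1,u)$ is one if and only if $\omega(u)=w$. So $T$ is simple. The module $S\otimes T$ is $S^2$, with $\nabla$ given by the same formula.

Supp. now that $u$ is a solution in $F(z,\dots,z^{(n-1)})$, which is the fraction field of $S$ by part 1. The space $J:=\{(q,p)\in S^2\mid p=uq\}$ is nonzero. It is closed under $\nabla$, since $p=uq$ implies $p'+\frac12wq=u\,(q'-\frac12p)$. Take the least $d$ such that $J_d:=J\cap(S_d\otimes T)$ is nonzero. Then $J_d$ embeds in $(S_d/S_{d-1})\otimes T$, so it is semisimple. Let $T^*$ be the dual of $T$. The image of the contraction $J_d\otimes T^*\to S$ is semisimple, and it contains both coordinates of each element of $J_d$. By the claim these coordinates lie in $F$. Hence $u\in F$, a contradiction.
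\end{proof}

\noindent{\it Proof of Theorem \ref{t:lin}.}
Apply Lemma \ref{l:ext} with $K=E=\widehat K=N$. The extension $L$ is $\lambda$-free, so $L=N$. Thus $(N,v_\theta)$ is spherically complete for every $\theta$.

Suppose that some $N_\theta$ is not linearly surjective. Let $n\ge1$ be the least order of a nonzero, nonsurjective operator over any of the fields $N_\theta$. Every nonsurjective operator of order $n$ over one of these fields is irreducible, since a product of surjective operators is surjective. Take such an operator over $N_{\theta_0}$, scaled so that $1$ is not in its image. Lift it to an operator $B\in\cO_{\theta_0}[\delta_{\theta_0}]$ of order $n$, and put $f:=1$. Then $a_0:=0$ is $\theta_0$-obstructed, and $\cB_{\theta_0}(a_0)=\cO_{\theta_0}$ contains no solution of $B(y)=1$.

\smallskip
\emph{Step 1: a chain of obstructed balls.} Extend $\theta_0$ to a sequence $(\theta_\rho)$, indexed by a limit ordinal, such that $(v\theta_\rho)$ is strictly increasing and cofinal in $\Psi$. We abbreviate the subscript $\theta_\rho$ to $\rho$. We choose by recursion $\theta_\rho$-obstructed elements $a_\rho$ whose balls $\cB_\rho(a_\rho)$ form a descending chain.

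At stage $\rho$, the earlier balls are cosets of $\cO_\rho$-submodules of $N$. As $(N,v_\rho)$ is spherically complete, they have a common point $b$. By Lemma \ref{l:balls}, the ball $\cB_\rho(b)$ lies in all of them and contains a $\theta_\rho$-obstructed element $a_\rho$, and $\cB_\rho(a_\rho)\subseteq\cB_\rho(b)$. This completes the recursion.

Let $r_\rho$, $m_\rho$, $A_\rho$ be the data attached to $a_\rho$ at $\theta_\rho$. The operator $\bar A_\rho$ is nonzero, nonsurjective and of order at most $n$. So it has order $n$ and is irreducible.

\smallskip
\emph{Step 2: exact solutions in the residue fields.} By (F4), let $\widehat N$ be a spherically complete immediate extension of $N$. The cosets $a_\rho+m_\rho\cO_\rho$, taken in $\widehat N$, still form a chain. Let $y\in\widehat N$ be a common point, and put $z_\rho:=(y-a_\rho)/m_\rho\in\cO_\rho$. By (\ref{e:residual}),
\[
1-B(y)=r_\rho\bigl(1-A_\rho(z_\rho)\bigr).
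\]
We claim that there is $\sigma$ such that $\bar A_\rho(\bar z_\rho)=1$ in $\widehat N_\rho$ for all $\rho\ge\sigma$. Otherwise $1-B(y)\ne0$, and we can take $r\in N$ with $r\asymp1-B(y)$. For cofinally many $\rho$, the quotient $r_\rho/r$ is then a unit of $\cO_\rho$. For these $\rho$, the operator $r^{-1}Bm_\rho=(r_\rho/r)A_\rho$ lies in $\cO_\rho[\delta_\rho]$ and has a reduction of order $n$. This contradicts Lemma \ref{l:drop}.

\smallskip
\emph{Step 3: a field without $\lambda$-elements.} Put $E:=N(y,y',\dots,y^{(n-1)})\subseteq\widehat N$. For every $\rho$ we have $E=N(z_\rho,\delta_\rho z_\rho,\dots,\delta_\rho^{n-1}z_\rho)$. Let $\rho\ge\sigma$. By Lemma \ref{l:alg}(1), the residues of these $n$ generators are algebraically independent over $N_\rho$. So $(E,v_\rho)$ is a Gauss extension of $(N,v_\rho)$, and
\[
E_\rho=N_\rho(\bar z_\rho,\delta_\rho\bar z_\rho,\dots,\delta_\rho^{n-1}\bar z_\rho).
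\]
This field is closed under $\delta_\rho$, because $\bar A_\rho(\bar z_\rho)=1$.

Let $w\in N$ be an $\omega$-element, and suppose that $E$ contains a $\lambda$-element of $\widehat N$. By Lemma \ref{l:riccati}(1), the equation $(\mathrm{R}_{\theta_\rho})$ has a solution in $E_\rho$ for some $\rho\ge\sigma$. By Lemma \ref{l:alg}(2), it has a solution in $N_\rho$. By Lemma \ref{l:riccati}(2), $N$ has a $\lambda$-element, which is false. So $E$ contains no $\lambda$-element of $\widehat N$.

\smallskip
Now apply Lemma \ref{l:ext} to $E$ and $\theta_\sigma$. It gives a $\lambda$-free immediate extension $L$ of $N$ with $L_\sigma\cong E_\sigma\ne N_\sigma$. This contradicts the $\lambda$-maximality of $N$.\hfill$\Box$

\section{Newtonian extensions}

\begin{prop}\label{p:N}
Let $N$ be as in Theorem \ref{t:lin}. Then:
\begin{enumerate}
\item $N$ is newtonian and henselian;
\item $N$ is linearly surjective;
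\item every $s\in N$ with $vs>\Psi$ is a logarithmic derivative.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{t:lin}, (F3) applies to $(N,v_\theta,\delta_\theta)$ for every $\theta$.

1. Let $P$ be quasilinear. We may assume that $P_0\ne0$. Choose $e_\theta\in N$ with $ve_\theta=v(P_1^\theta)$. By (F5) and Lemma \ref{l:margin}, the coefficients of $P_d^\theta/e_\theta$ lie in $\so_\theta$ eventually, for all $d\geq 2$. By (F5), the nonnegative difference $v(P_0)-v(P_1^\theta)$ is either eventually positive or eventually zero.

In the first case, Lemma \ref{l:margin} gives $P_0/e_\theta\in\so_\theta$ eventually. By (F3), $P$ has a zero in $\so_\theta\subseteq\cO$.

In the second case, write $P_1=aY+Q$, where $Q$ is a linear combination of $Y',Y'',\dots$. Then $v(P_1^\theta)=\min\{va,v(Q^\theta)\}$. If $Q\ne0$, then $v(Q^\theta)$ is eventually strictly increasing, by (F5). Hence $va=v(P_0)<v(Q^\theta)$ eventually. Put $c:=-P_0/a\asymp1$. By Lemma \ref{l:margin}, eventually $P^\theta/a\equiv Y-c$ modulo polynomials with coefficients in $\so_\theta$. By (F3), applied to $P^\theta(c+Y)/a$, there is a zero of $P$ in $c+\so_\theta\subseteq\cO$.

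So $N$ is newtonian. If $p\in\cO[Y]$ has constant term $0\neq p_0\prec1$ and its coefficient of $Y$ is a unit, then $p(p_0Y)$ is quasilinear. Thus $p$ has a zero in $\so$, and $N$ is henselian.

2. If $B\neq0$ and $B(y)=f$ had no solution in $N$, Lemma \ref{l:balls}(2) would give a $\theta$-obstructed element. This is impossible, as $N_\theta$ is linearly surjective.

3. By Lemma \ref{l:margin}, $s/\theta\in\so_\theta$ for some $\theta$. By (F3), there is $y\in\so_\theta$ with $\delta_\theta y=(s/\theta)(1+y)$. Then $(1+y)^\dagger=s$.
\end{proof}

\begin{thm}\label{t:newton}
For an ungrounded $H$-field $K$ with divisible value group, the following are equivalent:
\begin{enumerate}
\item $K$ is $\lambda$-free;
\item $K$ has an immediate newtonian extension;
\item $K$ has an immediate newtonian extension that is differentially algebraic over $K$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume 1. If $K$ is $\omega$-free, then 2 is known: by (F6), a maximal immediate differentially algebraic extension of $K$ is newtonian. Otherwise $K$ has an $\omega$-element, which remains one in every immediate extension. By Proposition \ref{p:N}, any $\lambda$-maximal immediate extension of $K$ is newtonian. So 2 holds.

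In an immediate newtonian extension of $K$, the elements that are differentially algebraic over $K$ form a newtonian $H$-subfield. So 2 implies 3. Finally, newtonian $H$-fields are $\lambda$-free by (F6), and a $\lambda$-element of $K$ remains one in every immediate extension. So 3 implies 1.
\end{proof}

\section{An example}\label{s:ex}

Consider fundamental monomials $\ell_0\succ\ell_1\succ\cdots$, to be thought of as $x,\log x,\dots$. Let $\mathfrak L$ be the group of finite products of their real powers, and let $\LL:=\R((\mathfrak L))$ be the field of generalised series. Put $\theta_n:=1/(\ell_0\cdots\ell_n)$. For $k>n$ we have $\theta_k\prec\theta_n$, and the leading fundamental monomial of $\theta_k/\theta_n$ is $\ell_{n+1}\prec\ell_n$. By \cite[Proposition 5.2, Remark 4.5]{KM}, the rule $\ell_n^\dagger=\theta_n$ extends to a series derivation of Hardy type, which makes $\LL$ an $H$-field. It is real closed, its constant field is $\R$, and $\Psi=\{v\theta_n\mid n\in\mathbb N\}$.

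Since $\theta_n^\dagger=-(\theta_0+\dots+\theta_n)$, the series $\lambda:=\sum_n\theta_n$ is a $\lambda$-element. Hence
\[
w:=\omega(\lambda)=\sum_n\theta_n^2
\]
is an $\omega$-element. Let $E:=\R(\mathfrak L)$, let $E\langle w\rangle$ be the differential field generated by $w$ over $E$, and let $K_0$ be the relative algebraic closure of $E\langle w\rangle$ in $\LL$. Then $K_0$ is a real closed $H$-field. The next statement is a variant of the examples in \cite{gaps} and \cite[Section 13.9]{ADH}. We include a proof for completeness.

\begin{prop}\label{p:K0}
The $H$-field $K_0$ is $\lambda$-free and not $\omega$-free.
\end{prop}
\begin{proof}
It contains $w$, so it is not $\omega$-free. The field $E$ is the union of the grounded $H$-fields $\R(\ell_0^\R,\dots,\ell_n^\R)$. By (F6), $E$ is $\omega$-free (hence $\lambda$-free), and $w$ is differentially transcendental over $E$.

The equation $\omega(U)=w$ has no solution that is algebraic over $E\langle w\rangle$. Indeed, a solution $u$ is differentially transcendental over $E$, and
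\[
E(u,u',\dots,u^{(k+1)})=E(u,w,\dots,w^{(k)})\qquad\text{for all }k .
\]
So $u,w,w',\dots$ are algebraically independent over $E$.

Let $\theta=\theta_n$. The residue field $\LL_\theta$ is the field of series in $\ell_{n+1},\ell_{n+2},\dots$, and $\delta_\theta\ell_{n+1}=1$. The shift $\ell_k\mapsto\ell_{k+n+1}$ induces an isomorphism of differential fields $\tau\colon\LL\to\LL_\theta$ with $\tau(E)=E_\theta$. It sends $\lambda$ to the residue of $(\lambda+\theta^\dagger)/\theta$, so $\tau(w)=\overline{w_\theta}$ by (\ref{e:cocycle}). Thus $E\langle w\rangle=E(w_\theta,\delta_\theta w_\theta,\dots)$ has generators whose residues are algebraically independent over $E_\theta$. Its residue field at $\theta$ is therefore $\tau(E\langle w\rangle)$, and the residue field of $K_0$ is algebraic over this field. By the previous paragraph, $(\mathrm R_\theta)$ has no solution in the residue field of $K_0$.

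This holds for all $n$. By Lemma \ref{l:riccati}(1), applied to $E\subseteq K_0$, the field $K_0$ has no $\lambda$-element.
\end{proof}

By Theorem \ref{t:newton}, $K_0$ has an immediate newtonian extension. This extension contains $w$, so it is not $\omega$-free.

\section{Integration and exponential integration}

It remains to achieve Liouville closedness. That exponential integrals preserve $\lambda$-freeness is known from \cite{Gehret}; in the case we need, the proof is short.

\begin{thm}\label{t:liouville}
Let $K$ be a real closed $\lambda$-free $H$-field that is not $\omega$-free. Then $K$ has an extension with the same constant field that is Liouville closed, newtonian and linearly surjective, and is not $\omega$-free.
\end{thm}
\begin{proof}
Call an extension $E$ of $K$ \emph{admissible} if it is real closed and $\lambda$-free, its constant field is $C$, and $\Psi_K$ is cofinal in $\Psi_E$. By Lemma \ref{l:elements}(2), an $\omega$-element of $K$ remains one in $E$, and unions of chains of admissible extensions are admissible. A $\lambda$-maximal immediate extension $N$ of an admissible $E$ is henselian by Proposition \ref{p:N}. It has divisible value group and real closed residue field, so it is real closed, and hence admissible.

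We claim that each $s\in E$ is a logarithmic derivative in some admissible extension of $E$. Take $N$ as above. We may assume that $s<0$ and that $s$ is not a logarithmic derivative in $N$. Then neither is $s-a^\dagger$, for $a\in N^\times$. By Proposition \ref{p:N}(3), we never have $v(s-a^\dagger)>\Psi_N$. So (F7) gives an extension $N(f)$ with $f^\dagger=s$. Let $M$ be its real closure. Then $\Psi_K$ is cofinal in $\Psi_M$.

We have $vf\notin\Gamma_N$. Indeed, $f\asymp a$ with $a\in N$ would give $v(s-a^\dagger)>\Psi_N$, by (P2) applied to $f/a$. Since $\Gamma_N$ is divisible and $M$ has transcendence degree $1$ over $N$, the residue field of $M$ is algebraic over the real closed field $C$. So the constant field of $M$ is $C$.

Suppose that $t\in M$ is a $\lambda$-element. For $a\in N$, choose $\theta\in\Theta_N$ with $a+\theta^\dagger\succcurlyeq\theta$. Then $t-a\asymp a+\theta^\dagger$, so $v(t-a)\in\Gamma_N$. Every monic polynomial in $t$ over $N$ is a product of factors $t-a$ and $(t-a)^2+b^2$ with $a,b\in N$. Hence $N(t)$ has value group $\Gamma_N$. But $t$ is transcendental over $N$, so $M$ is algebraic over $N(t)$, and $\Gamma_M=\Gamma_N$. This contradicts $vf\notin\Gamma_N$. So $M$ is admissible, which proves the claim.

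Applying the claim transfinitely, we obtain a chain $N_0\subseteq N_1\subseteq\cdots$ of $\lambda$-maximal admissible extensions of $K$ such that each element of $N_j$ is a logarithmic derivative in $N_{j+1}$. Its union $L$ is admissible, so it is not $\omega$-free. By Proposition \ref{p:N}(2), $L$ is linearly surjective, and therefore Liouville closed. A quasilinear polynomial over $L$ has its coefficients in some $N_j$. It is quasilinear over $N_j$, because $\Psi_{N_j}$ is cofinal in $\Psi_L$. By Proposition \ref{p:N}(1), it has a zero in the valuation ring. So $L$ is newtonian.
\end{proof}

\begin{cor}\label{c:main}
There is a Liouville closed newtonian $H$-field with small derivation and constant field $\R$ that is not $\omega$-free. In particular, $\omega$-freeness cannot be omitted from the axioms for the elementary theory of $\mathbb T$.
\end{cor}
\begin{proof}
Apply Theorem \ref{t:liouville} to the field $K_0$ of Proposition \ref{p:K0}. The derivation is small by (P2), since $\theta_0\prec1$.
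\end{proof}

\begin{cor}
There is a Hardy field that is a Liouville closed newtonian $H$-field and is not $\omega$-free.
\end{cor}
\begin{proof}
These properties are first-order, so they hold in a countable elementary substructure of the field in Corollary \ref{c:main}. This substructure has an archimedean residue field and satisfies $\partial\cO\subseteq\so$. By \cite[Section 3]{short}, every countable $H$-field with these two properties embeds into every maximal Hardy field.
\end{proof}

\begin{remark}
Let $L$ be the field of Corollary \ref{c:main}. It is $\lambda$-free and not $\omega$-free, so by (F6) it has a proper immediate differentially algebraic extension. By \cite[14.0.2]{ADH} and \cite{PC}, an $\omega$-free newtonian $H$-field has no such extension. Hence $\omega$-freeness is needed in that theorem too. Moreover, the intermediate value property for differential polynomials implies $\omega$-freeness \cite{ICM}. It therefore fails in $L$, although $L$ is Liouville closed and solves all linear and all quasilinear equations.
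\end{remark}

\begin{thebibliography}{99}

\bibitem{short} M. Aschenbrenner, L. van den Dries, \emph{Short Hardy fields}, arXiv:2508.06161.

\bibitem{gaps} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Differentially algebraic gaps}, Selecta Math. 11 (2005), 247--280.

\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Asymptotic Differential Algebra and Model Theory of Transseries}, Ann. of Math. Stud. 195, Princeton University Press, 2017.

\bibitem{max} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{Maximal immediate extensions of valued differential fields}, Proc. London Math. Soc. 117 (2018), 376--406.

\bibitem{ICM} M. Aschenbrenner, L. van den Dries, J. van der Hoeven, \emph{On numbers, germs, and transseries}, Proc. Int. Congress of Mathematicians, Rio de Janeiro, 2018; arXiv:1711.06936.

\bibitem{BS} P. H. Berman, M. F. Singer, \emph{Calculating the Galois group of $L_1(L_2(y))=0$, $L_1,L_2$ completely reducible operators}, J. Pure Appl. Algebra 139 (1999), 3--23.

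\bibitem{Chev} C. Chevalley, \emph{Th\'eorie des groupes de Lie, tome III}, Hermann, 1955.

\bibitem{EP} A. J. Engler, A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{Gehret} A. Gehret, \emph{A tale of two Liouville closures}, Pacific J. Math. 290 (2017), 41--76.

\bibitem{KM} S. Kuhlmann, M. Matusinski, \emph{Hardy type derivations on generalised series fields}, J. Algebra 351 (2012), 185--203; arXiv:0903.2197.

\bibitem{vdPS} M. van der Put, M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{PC} N. Pynn-Coates, \emph{Newtonian valued differential fields with arbitrary value group}, Comm. Algebra 47 (2019), 2766--2776.

\bibitem{Ros} M. Rosenlicht, \emph{On the value group of a differential valuation II}, Amer. J. Math. 103 (1981), 977--996.

\end{thebibliography}

\end{document}
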